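\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{{\mathbb R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}

\begin{document}

\title{Kinematic formulas for area measures\\ via the divergence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and elementary proof of the Crofton formula and the principal
kinematic formula for area measures, due to Goodey, Hug and Weil. When area
measures are extended homogeneously to $\R^d$, their mean over the sections of a
polytope has a density which can be written down face by face. One application of
the divergence theorem shows that this density is a Riesz potential. Both formulas
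follow, with their constants and in all codimensions at once. Neither mean section
bodies nor characterization theorems for valuations are needed.

\medskip\noindent
{\it Key words:} Area measure, Crofton formula, principal kinematic formula,
normal cone, Riesz potential, spherical Fourier transform.

\medskip\noindent
{\it 2020 Mathematics Subject Classification:} 52A22, 52A20, 53C65.
\end{abstract}

\section{Introduction}

Throughout, $d\ge3$, and $\cK$ is the family of compact convex subsets of $\R^d$.
The intrinsic volumes $V_j(K)$ and the area measures $S_j(K,\cdot)$ of $K\in\cK$
are normalized as in \cite{S}, and they vanish for $K=\emptyset$. We write $\cH^k$
for Hausdorff measure, $B^d$ for the unit ball,
$\omega_k=2\pi^{k/2}/\Gamma(k/2)$ for the area of $S^{k-1}$, and $\sigma$ for the
uniform probability measure on $S^{d-1}$. Let $\nu$ be the Haar probability measure
on $SO(d)$, and let $G(d,q)$ be the set of $q$-dimensional linear subspaces. As in
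\cite{SW}, the invariant measures on the space $A(d,q)$ of $q$-flats and on the
motion group $G_d$ are given by
\begin{align*}
\int_{A(d,q)}h\,d\mu_q&=\int_{SO(d)}\int_{\vartheta L^\perp}
   h(\vartheta L+x)\,dx\,\nu(d\vartheta),\qquad L\in G(d,q),\\
\int_{G_d}h\,d\mu&=\int_{SO(d)}\int_{\R^d}
   h(\vartheta(\cdot)+x)\,dx\,\nu(d\vartheta).
\end{align*}

The classical Crofton formula and principal kinematic formula express the
integrals of $V_j(K\cap E)$ and $V_j(K\cap gM)$ through intrinsic volumes of $K$
and $M$. Goodey, Hug and Weil \cite[Theorems 3.1 and 3.2]{GHW} found the
counterparts for area measures, in which operators take the place of constants.
They read
\begin{equation}\label{CF}
\int_{A(d,q)}S_j(K\cap E,\cdot)\,\mu_q(dE)=T_{d,j,q}S_{d+j-q}(K,\cdot)
\end{equation}
for $1\le j<q\le d$, and
\begin{align}
\int_{G_d}S_j(K\cap gM,\cdot)\,\mu(dg)
&=\binom{d-1}{j}^{-1}\omega_{d-j}V_d(K)V_j(M)\,\sigma\nonumber\\
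&\quad+\sum_{q=j+1}^{d}V_q(M)\,T_{d,j,q}S_{d+j-q}(K,\cdot)\label{PKF}
\end{align}
for $1\le j\le d-1$. Here $T_{d,j,q}$ is an explicit multiple of the composition of
two spherical Fourier transforms and the reflection in the origin.

In \cite{GHW}, formula \eqref{CF} is deduced from the theorem of Goodey and Weil
\cite{GW92,GW} on mean section bodies, which amounts to the case $j=1$ and rests
on substantial harmonic analysis. Formula \eqref{PKF} then comes from Hadwiger's
general integral geometric theorem. Brauner, Hofst\"atter and Ortega-Moreno
\cite{BHO2} shortened the proof of the mean section theorem by means of a
Klain--Schneider theorem for zonal valuations, taking the case of two-dimensional
sections from \cite{GW92}. Since polynomials are dense in $C(S^{d-1})$, one can
also reach \eqref{CF} through the Crofton formulas for translation invariant
Minkowski tensors. Bernig and Hug \cite{BH} obtained these by computing the
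Alesker--Fourier transform of spherical valuations.

The work closest to ours is that of Hug and Weis \cite{HW1,HW2}. They first
establish kinematic formulas for tensorial curvature measures of polytopes. These
contain additional tensors that depend on the directions of the faces, which are
then removed by a relation of McMullen \cite[p.~269]{McM}. We borrow this plan of
working face by face and cancelling a term afterwards, and our Lemma \ref{div}
plays the part of McMullen's relation.

The simplification comes from computing a density on $\R^d$ instead of moments on
the sphere. On whole normal cones, intersection becomes convolution. The rotational
mean at a given point is then a single quadratic expression (Lemma \ref{rot}), and
the divergence theorem turns it into the Riesz kernel $|z|^{-q}$ (Lemma \ref{div}).
No tensor expansions or sums of Gamma functions arise, and the same calculation
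gives \eqref{CF} and \eqref{PKF}. Homogeneous extensions have been used before in
the theory of smooth valuations, see \cite{FW,Ber}; in \cite{Ber} the Alesker
product appears as a convolution of homogeneous forms. We need none of that theory.

Section 2 contains the calculation for polytopes. In Section 3 we state and prove
the precise versions of \eqref{CF} and \eqref{PKF}, and Section 4 records two
consequences.

\section{A conical version of the kinematic formulas}

The aim of this section is to evaluate both integrals for polytopes. We fix
$j\in\{1,\dots,d-1\}$, and for $q\in\{j,\dots,d\}$ we always put
$$
k=d-q,\qquad m=d+j-q=j+k .
$$
Integrals over cones and subspaces refer to the Hausdorff measure of the
corresponding dimension, and $p_A$ is the orthogonal projection onto a subspace $A$.

For a polytope $P$, let $\cF_i(P)$ be the set of its $i$-faces. A face $F$ has
relative interior $F^\circ$, direction space $L(F)$ and normal cone
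$N(P,F)\subset L(F)^\perp$. We define measures $\Phi_i(P,\cdot)$ on $\R^d$ by
$$
\int\phi\,d\Phi_i(P,\cdot)=\sum_{F\in\cF_i(P)}V_i(F)\int_{N(P,F)}\phi(v)\,dv
$$
for Borel functions $\phi\ge0$. Thus $\Phi_d(P,\cdot)=V_d(P)\delta_0$. For
$i\le d-1$, the standard formulas for polytopes \cite[Section 4.2]{S} are
\begin{align}
\int\phi\,d\Phi_i(P,\cdot)&=\binom{d-1}{i}\int_{S^{d-1}}\int_0^\infty
   \phi(ru)\,r^{d-i-1}\,dr\,S_i(P,du),\label{polar}\\
V_i(P)&=\sum_{F\in\cF_i(P)}V_i(F)\,\gamma(N(P,F)),\label{angles}
\end{align}
where $\gamma(C)=\cH^{l-1}(C\cap S^{d-1})/\omega_l$ is the angle of an
$l$-dimensional cone $C$.

For $A\in G(d,m)$ and $B\in G(d,q)$, let $[A,B]$ be the $k$-volume of the
parallelepiped spanned by $p_Aw_1,\dots,p_Aw_k$, where $w_1,\dots,w_k$ is an
orthonormal basis of $B^\perp$ (and $[A,B]=1$ if $k=0$). This number vanishes
exactly when $A+B\ne\R^d$.

\begin{lemma}\label{rot}
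Let $j\le q\le d-1$, $A\in G(d,m)$ and $B\in G(d,q)$, and let $C\subset B^\perp$ be
a $k$-dimensional convex cone. Then, for Borel functions $\phi\ge0$,
$$
\int_{SO(d)}[A,\vartheta B]^2\int_{\vartheta C}\phi(z)\,dz\,\nu(d\vartheta)
=\gamma(C)\,\alpha_q\int_{\R^d}\phi(z)\,\frac{|p_Az|^2}{|z|^{q+2}}\,dz
$$
with $\alpha_q=\frac{\omega_k}{\omega_d}\binom{m-1}{k-1}\big/\binom{d-1}{k-1}$.
\end{lemma}

\begin{proof}
Fix a unit vector $w_1\in C$, extend it to an orthonormal basis $w_1,\dots,w_k$ of
$B^\perp$, and put $u_i=\vartheta w_i$. Under $\nu$, the vector $u=u_1$ has
distribution $\sigma$, and given $u$, the frame $u_2,\dots,u_k$ is uniformly
distributed in $u^\perp$. Almost surely $p_Au\ne0$, and then the orthogonal
complement of $p_Au$ in $A$ is the $(m-1)$-dimensional space $A'=A\cap u^\perp$.
Hence
$$
[A,\vartheta B]^2=|p_Au|^2D,
$$
where $D$ is the Gram determinant of $p_{A'}u_2,\dots,p_{A'}u_k$ (with $D=1$ if
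$k=1$).

Write the coordinates of $u_2,\dots,u_k$ as the rows of a matrix, using an
orthonormal basis of $u^\perp$ whose first $m-1$ vectors span $A'$. By the
Cauchy--Binet formula, the $\binom{d-1}{k-1}$ squared maximal minors of this matrix
add up to $1$, and $D$ is the sum of those $\binom{m-1}{k-1}$ which involve only
the first $m-1$ columns. By symmetry, all squared minors have the same conditional
mean. Therefore, for $r>0$,
$$
\int_{SO(d)}[A,\vartheta B]^2\phi(r\vartheta w_1)\,\nu(d\vartheta)
=\frac{\alpha_q}{\omega_k}\int_{S^{d-1}}\phi(ru)\,|p_Au|^2\,\cH^{d-1}(du).
$$
Now integrate with respect to $r^{k-1}dr$ and over $w_1\in C\cap S^{d-1}$, and use
polar coordinates on both sides.
\end{proof}

The kernel in Lemma \ref{rot} still depends on $A$. This dependence disappears
when we sum over the faces of a polytope. The vector field in the proof is modelled
on the radial fields used for monotonicity formulas of minimal surfaces.

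\begin{lemma}\label{div}
Let $j\le q\le d-1$, and let $P$ be a $d$-dimensional polytope. If $y\in\R^d$ lies
in none of the cones $N(P,F)$, $F\in\cF_m(P)$, then
$$
\sum_{F\in\cF_m(P)}V_m(F)\int_{N(P,F)}\frac{|p_{L(F)}(y-v)|^2}{|y-v|^{q+2}}\,dv
=\frac jq\,U_q(y),
$$
where
$$
U_q(y)=\int_{\R^d}|y-v|^{-q}\,\Phi_m(P,dv).
$$
\end{lemma}

\begin{proof}
For $q=j$ the only face is $F=P$, and the assertion is clear. Let $q>j$. The cones
have dimension $q-j<q$, so all the integrals converge. The field
$X(v)=(v-y)|v-y|^{-q}$ is smooth near each cone $N(P,F)$, and its divergence along
$L(F)^\perp$ is
\begin{align*}
\operatorname{div}_{L(F)^\perp}X(v)
&=\frac{q-j}{|v-y|^{q}}-q\,\frac{|p_{L(F)^\perp}(v-y)|^2}{|v-y|^{q+2}}
=q\,\frac{|p_{L(F)}(v-y)|^2}{|v-y|^{q+2}}-\frac{j}{|v-y|^{q}} .
\end{align*}
So we must show that
$\sum_FV_m(F)\int_{N(P,F)}\operatorname{div}_{L(F)^\perp}X=0$.

The facets of $N(P,F)$ are the cones $N(P,G)$ with $F\subset G\in\cF_{m+1}(P)$.
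Let $u_{G,F}\in L(G)\cap L(F)^\perp$ be the outer unit normal of $G$ at its facet
$F$. We have $\langle v,u_{G,F}\rangle\ge0$ for $v\in N(P,F)$, with equality on
$N(P,G)$. Thus $-u_{G,F}$ is the outer unit normal of $N(P,F)$ at $N(P,G)$. Apply
the divergence theorem in $L(F)^\perp$ to $N(P,F)\cap RB^d$. As $R\to\infty$, the
spherical part of the boundary contributes $O(R^{q-j-1}R^{1-q})=O(R^{-j})$. Summing
over $F$, we get
\begin{align*}
&\sum_{F}V_m(F)\int_{N(P,F)\cap RB^d}\operatorname{div}_{L(F)^\perp}X(v)\,dv\\
&\quad=-\sum_{G\in\cF_{m+1}(P)}\int_{N(P,G)\cap RB^d}
\Big\langle X(v),\sum_{F\in\cF_m(G)}V_m(F)\,u_{G,F}\Big\rangle\,dv+O(R^{-j}).
\end{align*}
The inner sum is zero by Minkowski's relation, that is, by the divergence theorem
for constant fields on $G$. Since $j\ge1$, letting $R\to\infty$ ends the proof.
\end{proof}

\begin{theorem}\label{conical}
Let $P$ and $Q$ be $d$-dimensional polytopes. For $j\le q\le d-1$, let $\Psi_q$ be
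the measure on $\R^d$ with Lebesgue density $\frac jq\alpha_qU_q$. Then
\begin{align}
\int_{A(d,q)}\Phi_j(P\cap E,\cdot)\,\mu_q(dE)&=\Psi_q,\label{conCF}\\
\int_{G_d}\Phi_j(P\cap gQ,\cdot)\,\mu(dg)
&=\sum_{q=j}^{d-1}V_q(Q)\,\Psi_q+V_d(Q)\,\Phi_j(P,\cdot).\label{conPKF}
\end{align}
\end{theorem}

\begin{proof}
We treat both formulas together. For \eqref{conPKF}, translations $x$ range over
$\R^d$, and a face $G$ of $Q$ gets the weight $w(G)=V_{\dim G}(G)$. For
\eqref{conCF}, we let $Q$ denote instead a subspace in $G(d,q)$, and $x$ ranges
over $\vartheta Q^\perp$. The only face is then $G=Q$, with normal cone $Q^\perp$
and weight $w(G)=1$.

Fix $\vartheta\in SO(d)$. If $F,G$ are faces of $P,Q$ with
$L(F)+\vartheta L(G)\ne\R^d$, then the admissible $x$ for which $F$ meets
$\vartheta G+x$ lie in a proper affine subspace of the range of $x$. So for almost
all $x$, only transversal pairs of faces meet. The relatively open faces of
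$P\cap(\vartheta Q+x)$ are the nonempty sets $F^\circ\cap(\vartheta G^\circ+x)$,
and by transversality their dimension is $\dim F+\dim G-d$. The normal cone at such
a face is $N(P,F)+\vartheta N(Q,G)$, because normal cones of polyhedra are
generated by the normals of the active constraints. Hence, for almost all $x$ and
Borel functions $\phi\ge0$, the integral of $\phi$ with respect to
$\Phi_j(P\cap(\vartheta Q+x),\cdot)$ is the sum of the terms
\begin{equation}\label{term}
\cH^j\big(F^\circ\cap(\vartheta G^\circ+x)\big)
\int_{N(P,F)+\vartheta N(Q,G)}\phi\,d\cH^{d-j}
\end{equation}
over all pairs with $\dim F+\dim G=d+j$.

Let $\dim G=q$ and $\dim F=m$, and put $A=L(F)$, $B=L(G)$. The projection
$A\to\vartheta B^\perp$ is the adjoint of the projection $\vartheta B^\perp\to A$,
so Fubini's theorem gives
$$
\int_{\vartheta B^\perp}\cH^j\big(F^\circ\cap(\vartheta B+x)\big)\,dx
=[A,\vartheta B]\,V_m(F).
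$$
If $G$ is a polytope, we replace $B$ by $G^\circ$ and also integrate over
translations in $\vartheta B$, which multiplies the result by $V_q(G)$. Moreover,
the addition map on $A^\perp\times\vartheta B^\perp$ has Jacobian
$[A,\vartheta B]$. The integral of \eqref{term} over $x$ is therefore
\begin{equation}\label{trans}
w(G)\,V_m(F)\,[A,\vartheta B]^2\int_{N(P,F)}\int_{\vartheta N(Q,G)}
\phi(v+z)\,dz\,dv .
\end{equation}
This also holds for non-transversal pairs, where both expressions vanish.

For $q=d$, the sum of \eqref{trans} over $F$ is $V_d(Q)\int\phi\,d\Phi_j(P,\cdot)$.
For $q\le d-1$, we integrate \eqref{trans} over $\vartheta$ by Lemma \ref{rot},
substitute $y=v+z$, and sum over $F\in\cF_m(P)$. Lemma \ref{div} applies to almost
all $y$, since the cones $N(P,F)$ are null sets. The result is
$$
w(G)\,\gamma(N(Q,G))\int\phi\,d\Psi_q .
$$
If $Q$ is a subspace, the factor in front of the integral is $1$. If $Q$ is a
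polytope, its sum over $G\in\cF_q(Q)$ is $V_q(Q)$, by \eqref{angles}.
\end{proof}

\section{The formulas for area measures}

We now return to the sphere, and begin by describing the operators in \eqref{CF}.
For $0<p<d$ and $f\in C^\infty(S^{d-1})$, the function $I_pf$ is the restriction to
$S^{d-1}$ of the Fourier transform of $f(y/|y|)|y|^{p-d}$. By Bochner's classical
formula (see \cite{GYY}), $I_p$ acts on the space $H_n^d$ of spherical harmonics of
degree $n$ as multiplication by
$$
(-i)^n\,2^p\pi^{d/2}\,\frac{\Gamma(\frac{n+p}2)}{\Gamma(\frac{n+d-p}2)} .
$$
With $(I^*f)(u)=f(-u)$, the operator $I_jI_{q-j}I^*$, $1\le j<q\le d$, thus has the
multipliers
\begin{equation}\label{bn}
b_n=2^q\pi^d\,\frac{\Gamma(\frac{n+j}2)\,\Gamma(\frac{n+q-j}2)}
{\Gamma(\frac{n+d-j}2)\,\Gamma(\frac{n+m}2)},\qquad m=d+j-q .
\end{equation}
These operators act on measures by duality, in the sense of distributions, and
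$I^*S_m(K,\cdot)=S_m(-K,\cdot)$.

For $q\le d-1$, we compare $I_jI_{q-j}I^*$ with the operator given by
\begin{equation}\label{defR}
(Rf)(v)=\int_{\R^d}f(y/|y|)\,|y|^{-m}\,|y-v|^{-q}\,dy,\qquad v\in S^{d-1}.
\end{equation}
For bounded $f$ this integral converges absolutely, since $m<d$, $q<d$ and $m+q>d$.
The next lemma is a form of the classical composition formula for Riesz kernels,
and we include the usual Gaussian proof.

\begin{lemma}\label{mult}
If $1\le j<q\le d-1$ and $f\in H^d_n$, then
$$
Rf=\frac{\Gamma(\frac{d-q}2)}{2^q\pi^{d/2}\,\Gamma(\frac q2)}\,b_nf .
$$
\end{lemma}

\begin{proof}
Extend $f$ to a homogeneous harmonic polynomial. Put $a=(n+m)/2$, $b=q/2$ and
$c=a+b-d/2=(n+j)/2$. For $|v|=1$, Euler's integral gives
\begin{align*}
\frac{\Gamma(a)\Gamma(b)}{|y|^{2a}|y-v|^{2b}}
&=\int_0^\infty\!\!\int_0^\infty s^{a-1}t^{b-1}e^{-s|y|^2-t|y-v|^2}\,ds\,dt\\
&=\int_0^1\!\!\int_0^\infty\rho^{a+b-1}(1-\tau)^{a-1}\tau^{b-1}
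e^{-\rho\tau(1-\tau)}e^{-\rho|y-\tau v|^2}\,d\rho\,d\tau,
\end{align*}
where $s=\rho(1-\tau)$ and $t=\rho\tau$. By the mean value property,
$$
\int_{\R^d}f(y)\,e^{-\rho|y-\tau v|^2}\,dy=(\pi/\rho)^{d/2}\,\tau^nf(v).
$$
As \eqref{defR} converges absolutely, we may integrate first over $y$ and then over
$\rho$. This yields
$$
(Rf)(v)=\frac{\pi^{d/2}\,\Gamma(c)}{\Gamma(a)\Gamma(b)}\,f(v)
\int_0^1\tau^{n+b-c-1}(1-\tau)^{a-c-1}\,d\tau .
$$
The Beta integral equals
$\Gamma(\frac{n+q-j}2)\Gamma(\frac{d-q}2)/\Gamma(\frac{n+d-j}2)$, and it remains to
compare with \eqref{bn}.
\end{proof}

We can now prove the Crofton formula \cite[Theorem 3.1]{GHW}.

\begin{theorem}\label{thmCF}
Let $K\in\cK$ and $1\le j<q\le d$. Then
$$
\int_{A(d,q)}S_j(K\cap E,\cdot)\,\mu_q(dE)
=a(d,j,q)\,I_jI_{q-j}S_{d+j-q}(-K,\cdot),
$$
where
$$
a(d,j,q)=\frac{j}{2^d\pi^{(d+q)/2}(d+j-q)}\,
\frac{\Gamma(\frac{q+1}2)\,\Gamma(d-j)}{\Gamma(\frac{d+1}2)\,\Gamma(q-j)} .
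$$
\end{theorem}

\begin{proof}
A distribution on the sphere is determined by its values on spherical harmonics.
So it suffices to show, for $f\in H_n^d$, that
\begin{equation}\label{goal}
\int_{A(d,q)}\int_{S^{d-1}}f\,dS_j(K\cap E,\cdot)\,\mu_q(dE)
=a(d,j,q)\,b_n\int_{S^{d-1}}f\,dS_m(K,\cdot).
\end{equation}
For $q=d$ this holds because $a(d,j,d)\,b_n=1$. Let $q\le d-1$, and suppose first
that $K=P$ is a $d$-dimensional polytope.

The function $U_q$ is homogeneous of degree $-j$. If we evaluate \eqref{conCF} on
the sets $\{ru:0<r\le1,\ u\in\omega\}$, for Borel sets $\omega\subset S^{d-1}$, and
use \eqref{polar}, we obtain
\begin{equation}\label{sphere}
\binom{d-1}{j}\int_{A(d,q)}S_j(P\cap E,\omega)\,\mu_q(dE)
=\frac jq\,\alpha_q\int_\omega U_q\,d\cH^{d-1}.
\end{equation}
By \eqref{polar} again, and since $|u-rv|=|ru-v|$ for unit vectors $u,v$,
$$
U_q(u)=\binom{d-1}{m}\int_{S^{d-1}}\int_0^\infty
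|ru-v|^{-q}\,r^{d-m-1}\,dr\,S_m(P,dv).
$$
With $y=ru$, the left side of \eqref{goal} therefore equals
$c_{d,j,q}\int Rf\,dS_m(P,\cdot)$, where
\begin{equation}\label{const}
c_{d,j,q}=\frac jq\,\alpha_q\binom{d-1}{m}\binom{d-1}{j}^{-1}
=\frac{\omega_{d-q}}{\omega_d}\,\frac jm\,
\frac{\Gamma(q)\,\Gamma(d-j)}{\Gamma(d)\,\Gamma(q-j)} .
\end{equation}
Now \eqref{goal} follows from Lemma \ref{mult}, because
$$
c_{d,j,q}\,\frac{\Gamma(\frac{d-q}2)}{2^q\pi^{d/2}\,\Gamma(\frac q2)}
=\frac{j\,\Gamma(d-j)}{2^q\pi^{(d+q)/2}\,m\,\Gamma(q-j)}\,
\frac{\Gamma(q)\,\Gamma(\frac d2)}{\Gamma(\frac q2)\,\Gamma(d)}=a(d,j,q)
$$
by the duplication formula
$\Gamma(s)/\Gamma(\frac s2)=2^{s-1}\pi^{-1/2}\Gamma(\frac{s+1}2)$.

For general $K\ne\emptyset$, choose $d$-dimensional polytopes $P_l$ decreasing to
$K$. For every flat $E$, the sets $P_l\cap E$ decrease to $K\cap E$. Hence they are
eventually empty or converge to $K\cap E$ in the Hausdorff metric. Area measures
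are weakly continuous \cite[Section 4.2]{S}, so the inner integrals in \eqref{goal}
converge for every $E$. By the monotonicity of $V_j$, they are bounded by a
constant times $V_j(P_1)\mathbf 1\{P_1\cap E\neq\emptyset\}$. Dominated convergence
gives \eqref{goal} for $K$.
\end{proof}

Thus \eqref{CF} holds with $T_{d,j,q}=a(d,j,q)I_jI_{q-j}I^*$. The principal
kinematic formula \cite[Theorem 3.2]{GHW} needs no further calculation.

\begin{theorem}\label{thmPKF}
Let $K,M\in\cK$ and $1\le j\le d-1$. For every Borel set $\omega\subset S^{d-1}$,
\begin{align*}
\int_{G_d}S_j(K\cap gM,\omega)\,\mu(dg)
&=\binom{d-1}{j}^{-1}\omega_{d-j}V_d(K)V_j(M)\,\sigma(\omega)\\
&\quad+\sum_{q=j+1}^{d-1}a(d,j,q)\,
   [I_jI_{q-j}S_{d+j-q}(-K,\cdot)](\omega)\,V_q(M)\\
&\quad+S_j(K,\omega)\,V_d(M).
\end{align*}
\end{theorem}

\begin{proof}
Let $K$ and $M$ be $d$-dimensional polytopes. Inserting \eqref{conCF} into
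\eqref{conPKF} and passing to the sphere by \eqref{polar}, we get
$$
\int_{G_d}S_j(K\cap gM,\omega)\,\mu(dg)
=\sum_{q=j}^{d}V_q(M)\int_{A(d,q)}S_j(K\cap E,\omega)\,\mu_q(dE).
$$
The last integral is $S_j(K,\omega)$ for $q=d$, and Theorem \ref{thmCF} evaluates
it for $j<q<d$. For $q=j$ we have $\alpha_j=\omega_{d-j}/\omega_d$ and
$U_j=V_d(K)$ on $S^{d-1}$. So \eqref{sphere}, whose derivation is also valid for
$q=j$, gives the first term.

For general nonempty $K$ and $M$, we test both sides with a spherical harmonic and
take polytopes $P_l$ and $Q_l$ decreasing to $K$ and $M$. Then $P_l\cap gQ_l$
decreases to $K\cap gM$ for every $g$, and we pass to the limit as in the previous
proof.
\end{proof}

\section{Some consequences}

We close with two by-products of the argument.

\begin{rem}
Let $1\le j<q\le d-1$. The operator $R$ is bounded in the supremum norm and
preserves each $H_n^d$, so it maps $C(S^{d-1})$ into itself. We have seen that
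$T_{d,j,q}$ is the adjoint of $c_{d,j,q}R$. It is therefore a positive,
weak$^*$ continuous operator on the space of finite signed measures. In particular,
for every $K\in\cK$, the measure in Theorem \ref{thmCF} has the
$\cH^{d-1}$-density
$$
u\mapsto c_{d,j,q}\int_{S^{d-1}}\int_0^\infty
\frac{r^{q-j-1}\,dr}{(1-2r\langle u,v\rangle+r^2)^{q/2}}\;S_{d+j-q}(K,dv),
$$
with $c_{d,j,q}$ from \eqref{const}. For $d=3$, $j=1$ and $q=2$, the kernel is
$(\pi-\theta)/(8\pi\sin\theta)$, where $\theta$ is the angle between $u$ and $v$.
For hyperplane sections, the positivity of the kernel (up to a linear function) was
shown in \cite{BHO1} by means of a differential equation of Legendre type.
\end{rem}

\begin{rem}
For $2\le q\le d$, the mean section body $M_q(K)$ is the convex body whose support
function is the $\mu_q$-integral of the support functions of the sections
$K\cap E$. The first area measure depends linearly on the support function, so the
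case $j=1$ of Theorem \ref{thmCF} says that
$$
S_1(M_q(K),\cdot)=a(d,1,q)\,I_1I_{q-1}S_{d+1-q}(-K,\cdot).
$$
Inverting the two Fourier operators gives the relation of Goodey and Weil
\cite[Corollary 3.5]{GW}. That relation is the starting point of \cite{GHW}, and
here it is obtained as a special case.
\end{rem}

\end{document}
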